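\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\TT{{\mathbb T}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\Zb{{\overline Z}}
\def\Yt{{\widetilde Y}}
\def\lt{{\widetilde l}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[HHL resolutions beyond toric subvarieties]{Hanlon-Hicks-Lazarev resolutions beyond toric subvarieties}
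\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Hanlon-Hicks-Lazarev complex from toric subvarieties to all subvarieties that meet the dense torus. It is a resolution exactly when the normalized cone over the subvariety has rational singularities, and it can then be shortened to length equal to the codimension. For subvarieties of Fano type in a smooth projective toric variety, we construct resolutions by the same line bundles with no condition on the cone, and show that their length cannot always be reduced to the codimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bondal \cite{Bondal} attached to a toric variety a stratified real torus, together with a finite set of line bundles indexed by the strata, now called the Thomsen-Bondal collection. Hanlon, Hicks and Lazarev \cite{HHL} proved that the structure sheaf of a toric substack of codimension $c$ has a resolution of length $c$ by these bundles, the HHL resolution. Brown and Erman \cite{BE} obtained the same length from the normalization of the homogeneous coordinate ring. Borisov and Han \cite{BH}, and Berkesch, Cranton Heller, Smith and Yang \cite{BCHSY}, showed that the HHL complex is in fact a free resolution of this normalization. The Betti numbers and the differentials of its minimization are described in \cite{FS} and \cite{Han}, and linear variants for the diagonal appear in \cite{Yang}.

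\smallskip

In these results the subvariety is toric. For a general sheaf on a smooth projective toric variety $X$, Favero and Sapronov \cite{FS} give a resolution by the same bundles, but only after a twist, and with length bounded by $\dim X$. The purpose of this paper is to remove the toric assumption from the main theorem of \cite{BH} and to find the exact condition that replaces it.

\smallskip

We first work on affine space, in Section \ref{sec-affine}. As in \cite{BH}, let $\psi:L=\Z^n\to\Lambda$ be a map of lattices with finite cokernel. It grades $R=\C[x_1,\dots,x_n]$ by $M=L^*/\Lambda^*$. The Thomsen-Bondal degrees form the finite set
\begin{equation}\label{eq-Theta}
\Theta=\Big\{\theta\in M:\ \theta=\sum_i a_i\deg x_i\text{ in }M_\R\text{ for some }0\le a_i<1\Big\}.
\end{equation}
A \emph{$\Theta$-complex} is a bounded complex of graded modules whose terms are finite sums of modules $R(-\theta)$ with $\theta\in\Theta$. A \emph{$\Theta$-resolution} is a free resolution of this form.

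\smallskip

The new input is an irreducible closed subvariety $Z$ of codimension $c\geq1$ in the torus $\TT=\Lambda\otimes\C^*$. Let $Y=\Spec A$ be the normalization of the closure in $\C^n$ of the preimage of $Z$ in $(\C^*)^n$, and let $\Yt\to Y$ be a resolution of singularities. When $Z$ is the identity, $A$ is the semigroup algebra $\C[C\cap M]$ of \cite{BH}. For every $Z$ we construct an explicit $\Theta$-complex $F$, which is the affine HHL complex in that special case.

\smallskip\noindent
{\bf Theorem \ref{thm-1}.}
For all $p$ we have $H_p(F)\cong H^{-p}(\Yt,\cO_\Yt)$. Thus $H_0(F)=A$, and this is the only homology if and only if $Y$ has rational singularities. In that case $F$ is homotopy equivalent to a $\Theta$-resolution of $A$ of length $c$. For every $Z$, the dual of $F$ has cohomology only in degree $c$.

\smallskip

There is also a converse that does not mention $F$. Suppose that $Y$ has rational singularities at the points with finite stabilizer in $\Spec\C[M]$. Then the existence of any $\Theta$-resolution of $A$ forces $Y$ to have rational singularities everywhere (Theorem \ref{thm-2}).

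\smallskip

The idea of the construction is to let the real torus parametrize line bundles on a compactification of $Z$ as well. Convexity shows that the resulting cellular complex of sheaves resolves the structure sheaf of a toroidal model of $Y$, and $F$ is its pushforward to $\C^n$.

\smallskip

In Section \ref{sec-stacks} we pass to toric stacks. We then ask whether the condition on the cone $Y$ can be replaced by a condition on the subvariety itself. Let $V$ be a subvariety of Fano type in a smooth projective toric variety $X$, meeting the torus. We prove the following.
\begin{itemize}
\item $\cO_V$ always has a cellular resolution by Thomsen-Bondal bundles, of length at most $\dim X$ (Theorem \ref{thm-adjoint}).
\item The length can be reduced to the codimension if there are no higher Ext groups between these bundles (Corollary \ref{cor-tilting}).
\item In general it cannot, even for $V\cong\PP^1$ in a surface (Theorem \ref{thm-line}).
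\end{itemize}

\smallskip

Several ingredients come from earlier work. The reduction to chain complexes of convex sets is the method of \cite{BH,BCHSY}, which goes back to \cite{BS}. Shifted arrangements are used in \cite{Yang}. Our toroidal model is of the kind studied in \cite{AH,LS}, and \cite{LS} contains a cohomological criterion for rational singularities with a torus action. Producing free complexes by pushforward is the technique of \cite{Weyman}. Theorem \ref{thm-2} is a multigraded form of the criterion of Flenner and Watanabe \cite{Flenner,Watanabe}. The bounds on degrees are closely related to the weight estimates of Teleman \cite{Teleman} and to the windows of \cite{HL}, although we do not use these.

\section{HHL complexes of subvarieties of affine spaces}\label{sec-affine}

Let $\{v_i\}$ be the basis of $L$ and let $k$ be the rank of $\Lambda$. For $u\in\Lambda^*_\R$ put $H_i(u)=u(\psi(v_i))$ and $H=(H_1,\dots,H_n)$, so that $M=\Z^n/H(\Lambda^*)$. Rounding and inequalities are taken coordinatewise. By \eqref{eq-Theta}, $\Theta$ is the set of classes of the vectors $\lceil H(u)\rceil$.

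The surjection $(\C^*)^n\to\TT$ pulls the character $t^m$, $m\in\Lambda^*$, back to $x^{H(m)}$. Its kernel is $G=\Spec\C[M]$. If $M$ has torsion, $Y$ may have several components. We always take $\Yt$ to be $G$-equivariant.

\subsection{Construction of the complex}

It is convenient to allow slightly more general data $(\Zb,E,g,B)$, where
\begin{itemize}
\item $\Zb$ is a smooth irreducible projective variety and $E=\sum_jE_j$ is a simple normal crossing divisor on it,
\item $g:\Zb\setminus E\to\TT$ is a morphism,
\item $B=\sum_j\beta_jE_j$ is a $\Q$-divisor.
\end{itemize}
A nonzero $B$ is needed only in Section \ref{sec-stacks}. We regard $t^m$ as a rational function on $\Zb$ via $g$, with divisor $\sum_jw_j(m)E_j$. Extend the $w_j$ linearly and put
\[
\dv u=\sum_jw_j(u)E_j,\qquad u\in\Lambda^*_\R .
\]
This $\R$-divisor is numerically trivial.

The hyperplanes on which one of the nonconstant functions $H_i$ or $\beta_j+w_j$ takes an integer value divide $\Lambda^*_\R$ into relatively open rational polytopes, which we call cells. The decomposition is periodic and descends to $T=\Lambda^*_\R/\Lambda^*$. Let $S_p$ be the set of $p$-cells of $T$ and let $S=\bigcup S_p$. Orient the cells of $T$, with the vertices oriented positively.

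\smallskip

Let $\jmath:\Zb\setminus E\to\Zb$ be the inclusion, and consider the $M$-graded sheaf of algebras
\[
\cB=\jmath_*\cO_{\Zb\setminus E}\otimes_{\C[\Lambda^*]}\C[x_1^{\pm1},\dots,x_n^{\pm1}].
\]
In $\cB$ we have $t^m=x^{H(m)}$. If $\lt\in\Z^n$ lifts $l\in M$, then $\cB_l$ is free over $\jmath_*\cO_{\Zb\setminus E}$ with generator $x^\lt$.

\begin{definition}
Let $\sigma\in S$ and let $u$ be a point of a lift $\widetilde\sigma$ of $\sigma$. Let $\theta_\sigma\in\Theta$ be the class of $\lceil H(u)\rceil$, and let
\[
\cL_\sigma=\cO_\Zb(\lfloor B+\dv u\rfloor)\cdot x^{\lceil H(u)\rceil}\subseteq\cB_{\theta_\sigma}.
\]
\end{definition}

Replacing $u$ by $u+m$ multiplies the two factors by $t^{-m}$ and $x^{H(m)}$. So the subsheaf $\cL_\sigma$, which is a line bundle, depends only on $\sigma$. We set
\[
\cK_p=\bigoplus_{\sigma\in S_p}R\otimes_\C\cL_\sigma .
\]
In passing from $\widetilde\sigma$ to a facet $\widetilde\tau$, ceilings can only decrease and floors can only increase. Hence $\epsilon=\lceil H(\widetilde\sigma)\rceil-\lceil H(\widetilde\tau)\rceil$ is nonnegative and $x^{-\epsilon}\cL_\sigma\subseteq\cL_\tau$. Define $\partial:\cK_p\to\cK_{p-1}$ by
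\[
\partial(f\otimes\varphi)=\sum_{\widetilde\tau}\operatorname{sgn}(\widetilde\sigma,\widetilde\tau)\,x^\epsilon f\otimes x^{-\epsilon}\varphi ,
\]
where $\widetilde\tau$ runs over the facets of one lift of $\sigma$ and $\operatorname{sgn}$ is the incidence sign. This map preserves the $M$-grading. The identity $\partial^2=0$ will be clear from the proof of Proposition \ref{prop-sheaf}.

\smallskip

Fix a finite affine cover of $\Zb$. The total alternating \v Cech complex
\[
\check C(\cK)=\bigoplus_{\sigma\in S}R\otimes\check C(\cL_\sigma)
\]
has differential $\delta+\partial$, where $\delta$ is the \v Cech differential with the usual sign. Split each complex of vector spaces $\check C(\cL_\sigma)$ into its cohomology and a contractible summand. This gives an inclusion $\iota$ of the cohomology, a projection $\pi$ onto it and a homotopy $h$, with
\[
\pi\iota=1,\qquad \iota\pi=1+\delta h+h\delta,\qquad h^2=0,\quad h\iota=0,\quad \pi h=0 .
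\]
We extend these maps $R$-linearly.

\begin{definition}
The \emph{affine HHL complex} of $(\Zb,E,g,B)$ is
\begin{equation}\label{eq-F}
F_p=\bigoplus_{\sigma\in S}R\otimes H^{\dim\sigma-p}(\Zb,\cL_\sigma),
\qquad d_F=\sum_{j\geq0}\pi\,\partial\,(h\partial)^j\iota .
\end{equation}
If $B=0$ and $g$ is a birational morphism to $Z$, we call $F$ an \emph{affine HHL complex of $Z$}. Such data exist by resolution of singularities.
\end{definition}

The sum in \eqref{eq-F} is finite, since $\partial$ lowers the dimension of cells. By the homological perturbation lemma (see \cite[Lemma 3.5]{EFS} or \cite[Section 3]{Han}), $F$ is a complex and is homotopy equivalent to $\check C(\cK)$. The summand indexed by $\sigma$ is generated in degree $\theta_\sigma$. Thus $F$ is a $\Theta$-complex, concentrated in degrees $-\dim\Zb\le p\le k$. If $Z$ is the identity and $\Zb$ is a point, it is the complex of \cite{BH}.

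\subsection{Homology of the complex}

For $l\in M$ with lift $\lt\in\Z^n$ put
\begin{equation}\label{eq-A}
U_\lt=\{u\in\Lambda^*_\R:H(u)\le\lt\,\},\qquad
\cA_l=\sum_{u\in U_\lt}\cO_\Zb(\lfloor B+\dv u\rfloor)\cdot x^\lt\subseteq\cB_l ,
\end{equation}
and let $\cA=\bigoplus_l\cA_l$.

We cover $\Zb$ by affine open sets $O$ of the following kind. After renumbering, only $E_1,\dots,E_s$ meet $O$, and they have equations $z_1,\dots,z_s$ that define a smooth morphism $O\to\C^s$. On $O$ we write $w=(w_1,\dots,w_s)$ and $\beta=(\beta_1,\dots,\beta_s)$.

\begin{proposition}\label{prop-sheaf}
The multiplication map $\cK_0\to\cB$ makes $\cK$ a resolution of $\cA$. Consequently $H_p(F)\cong H^{-p}(\Zb,\cA)$ as graded $R$-modules.
\end{proposition}

\begin{proof}
The degree $l$ part of $\cK$ is the sum of the sheaves $x^a\otimes\cL_\sigma$ with $a\geq0$ and $\deg x^a+\theta_\sigma=l$. For such a pair there is a unique lift $\widetilde\sigma$ with $a+\lceil H(\widetilde\sigma)\rceil=\lt$. This is a bijection between the summands and the cells contained in $U_\lt$. Multiplication in $\cB$, followed by division by $x^\lt$, identifies the degree $l$ part with
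\[
\bigoplus_{\widetilde\sigma\subseteq U_\lt}\cO_\Zb(\lfloor B+\dv\widetilde\sigma\rfloor),
\]
and the components of $\partial$ become signed inclusions.

On $O$, this is the flat pullback of the complex of $\Z^s$-graded $\C[z]$-modules
\[
\bigoplus_{\widetilde\sigma\subseteq U_\lt}\C[z]\,z^{-\lfloor\beta+w(\widetilde\sigma)\rfloor}.
\]
Its part of degree $b\in\Z^s$ is the cellular chain complex of
\[
\{u\in U_\lt:\ b+\beta+w(u)\geq0\}.
\]
This set is a closed convex union of cells, so it is empty or contractible. Hence there is no higher homology, and $H_0$ maps isomorphically onto the submodule $\sum_{u\in U_\lt}\C[z]z^{-\lfloor\beta+w(u)\rfloor}$ of $\C[z^{\pm1}]$. By flatness, $\cK$ resolves $\cA$. The second claim follows because $\check C(\cK)$ computes hypercohomology.
\end{proof}

\begin{proposition}\label{prop-W}
Let $B=0$. Then $\cA$ is an $\cO_\Zb\otimes R$-subalgebra of $\cB$. The scheme $W=\Spec_\Zb\cA$ is finite over $\Zb\times\C^n$ and is normal with rational singularities. It contains $(\Zb\setminus E)\times_\TT(\C^*)^n$ as a dense open subset.
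\end{proposition}

\begin{proof}
The first claim follows from $U_\lt+U_{\lt'}\subseteq U_{\lt+\lt'}$, from the superadditivity of floors, and from $0\in U_\lt$ for $\lt\geq0$. The other claims can be checked after a smooth surjective base change.

On $O$ write $t^m=\eta(m)z^{w(m)}$, where $\eta(m)$ is a unit. Then $\eta$ is a morphism $O\to\TT$, and $O'=O\times_\TT(\C^*)^n$ is smooth and surjective over $O$. On $O'$ there are units $\eta_i$ with $\eta(m)=\prod_i\eta_i^{H_i(m)}$. Put $y_i=x_i/\eta_i$, so that the relations in $\cB$ become $y^{H(m)}=z^{w(m)}$. The pullback of $\cB$ to $O'$ is therefore $\cO_{O'}\otimes_{\C[z]}\C[M']$, where
\[
M'=(\Z^n\oplus\Z^s)/\{(H(m),-w(m)):m\in\Lambda^*\}.
\]
By \eqref{eq-A}, the pullback of $\cA$ is $\cO_{O'}\otimes_{\C[z]}\C[P]$, where $P$ is the set of classes of pairs $(a,b)$ with $(a,b)\geq(H(u),-w(u))$ for some real $u$. In other words, $P$ is the preimage in $M'$ of the cone in $M'_\R$ spanned by the images of the $n+s$ basis vectors.

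Thus $\Spec\C[P]$ is a disjoint union of normal affine toric varieties, and so has rational singularities \cite[Theorem 11.4.2]{CLS}. It is finite over $\C^{n+s}$ and contains $\Spec\C[M']$ as a dense open subset. The claims follow by base change along the smooth morphism $O'\to\C^s$.
\end{proof}

The grading need not be positive, so minimal complexes are not available. The following standard device takes their place.

\begin{lemma}\label{lem-trim}
Let $Q$ be a $\Theta$-complex and let $a<b$ be integers. Suppose that $H_p(Q)=0$ for $p<a$ and $H^p(\Hom_R(Q,R))=0$ for $p>b$. Then $Q$ is homotopy equivalent to a $\Theta$-complex concentrated in degrees $a,\dots,b$.
\end{lemma}

\begin{proof}
Suppose that the lowest nonzero term is $Q_p$ with $p<a$. Then $d:Q_{p+1}\to Q_p$ is surjective and has a graded section $e$. Delete $Q_p$, and replace $Q_{p+2}$ by $Q_{p+2}\oplus Q_p$, mapping to $Q_{p+1}$ by $(d,e)$. The old and the new complex are both direct sums of $\cdots\to Q_{p+2}\to\ker d$ and a contractible complex. By repeating this step we remove all terms below degree $a$. The dual step removes the terms above degree $b$, and it adds summands only in degrees at least $b-1\geq a$.
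\end{proof}

We write $\omega_R=R(-\sum_i\deg x_i)$.

\begin{theorem}\label{thm-1}
Let $F$ be an affine HHL complex of $Z$.
\begin{enumerate}
\item $H_p(F)\cong H^{-p}(\Yt,\cO_\Yt)$ for all $p$. In particular $H_0(F)=A$, and this is the only homology if and only if $Y$ has rational singularities.
\item The only cohomology of $\Hom_R(F,\omega_R)$ is $H^0(\Yt,\omega_\Yt)$, in degree $c$.
\item Let $r$ be the largest integer with $H^r(\Yt,\cO_\Yt)\neq0$. Then $r\le\dim Z$, and $F$ is homotopy equivalent to a $\Theta$-complex in degrees $-r,\dots,c$. If $Y$ has rational singularities, this is a $\Theta$-resolution of $A$ of length $c$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop-W}, the morphism $W\to\C^n$ is projective, and it is birational onto the closure of the preimage of $Z$. Since $W$ is normal, it factors through $Y$. The cohomology of $\cO_\Yt$ and $\omega_\Yt$ does not depend on the resolution, so we may take $\Yt$ to be a resolution of $W$. As $W$ has rational singularities, Proposition \ref{prop-sheaf} gives
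\[
F\simeq\mathbf R\Gamma(\Zb,\cA)\simeq\mathbf R\Gamma(W,\cO_W)\simeq\mathbf R\Gamma(\Yt,\cO_\Yt)
\]
in the derived category of graded $R$-modules. This proves (1), because $Y$ is affine and normal.

Grothendieck duality for the proper equivariant morphism $\Yt\to\C^n$ gives
\[
\Hom_R(F,\omega_R)\simeq\mathbf R\Gamma(\Yt,\omega_\Yt)[-c].
\]
By the Grauert-Riemenschneider theorem, $H^q(\Yt,\omega_\Yt)=0$ for $q>0$. This proves (2).

Finally, $r\le\dim Z$ because $F_p=0$ for $p<-\dim Z$. The rest of (3) is Lemma \ref{lem-trim} with $a=-r$ and $b=c$.
\end{proof}

If $Z$ is the identity, then $r=0$ and we recover the main theorem of \cite{BH}.

\begin{remark}
Suppose that $Y$ has rational singularities. Setting all $x_i$ to zero in $\check C(\cK)$ gives
\[
\Tor^R_p(A,\C)_\theta\cong\mathbb H^{-p}\Big(\Zb,\bigoplus_{\theta_\sigma=\theta}\cL_\sigma\Big),
\]
where $\cL_\sigma$ sits in homological degree $\dim\sigma$ and only the components of $\partial$ with $\epsilon=0$ are kept. When $Z$ is a point, this is the formula for Betti numbers in \cite{FS,Han}.
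\end{remark}

\begin{remark}
There is a version over an algebraically closed field $\Bbbk$ of positive characteristic. Suppose that $\psi$ is surjective, the grading is positive and $A$ is strongly $F$-regular. Then the minimal resolution of $A$ is a $\Theta$-resolution of length $c$.

Indeed, de Jong's theorem on alterations \cite[Theorem 4.1]{dJ} provides $(\Zb,E,g)$ with $g$ a dominant morphism to $Z$. Proposition \ref{prop-sheaf}, and Proposition \ref{prop-W} without its claim on rational singularities, hold with the same proofs. So $F\simeq\mathbf R\Gamma(W,\cO_W)$, with $W\to Y$ proper and surjective. The ring $A$ splits off from all its finite extensions, and Bhatt \cite{Bhatt} proved that $A\to\mathbf R\Gamma(W,\cO_W)$ then splits for every proper surjection $W\to Y$. Hence the graded map $\Tor^R_p(A,\Bbbk)\to H_p(F\otimes_R\Bbbk)$ is injective. The length is $c$ because $A$ is Cohen-Macaulay.
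\end{remark}

\subsection{Necessity of rational singularities}

Let $U_{\rm fin}\subseteq\C^n$ be the open set of points $\xi$ for which the vectors $\psi(v_i)$ with $\xi_i=0$ are linearly independent. These are the points with finite stabilizer in $G$. The next lemma is in the spirit of the description of the Cox category in \cite{BBB}.

\begin{lemma}\label{lem-detect}
A $\Theta$-complex that is exact on $U_{\rm fin}$ is exact.
\end{lemma}

\begin{proof}
Suppose that $Q$ is a counterexample. The support of its homology is the set of points at which the fiber of $Q$ is not exact. Choose a point $\xi$ of the support with the fewest zero coordinates. Since $\xi\notin U_{\rm fin}$, there is a relation $\sum_{i\in I}\lambda_i\psi(v_i)=0$, where $I\neq\emptyset$, the $\lambda_i$ are nonzero integers, and $\xi_i=0$ for $i\in I$. Let $\lambda_+$ and $\lambda_-$ be the sums of the positive and of the negative $\lambda_i$. We may assume $\lambda_+>0$.

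Substitute $x_j=\xi_j$ for $j\notin I$. We obtain a complex $Q'$ of free modules over $\C[x_i:i\in I]$, which is $\Z$-graded with $x_i$ of weight $\lambda_i$. A generator of degree $\lceil H(u)\rceil$ has weight
\begin{equation}\label{eq-window}
\sum_{i\in I}\lambda_i\lceil H_i(u)\rceil=\sum_{i\in I}\lambda_i\big(\lceil H_i(u)\rceil-H_i(u)\big)\in[\lambda_-,\lambda_+).
\end{equation}
By the choice of $\xi$, the support of the homology of $Q'$ is exactly the origin. So this homology is nonzero and finite-dimensional. Let $a\le b$ be its smallest and largest weights.

The fiber of $Q'$ at the origin is quasi-isomorphic to the tensor product of $Q'$ with the Koszul complex on the $x_i$, $i\in I$. The weight $e$ part of this product has a finite filtration whose quotients are, up to homological shift, the parts of $Q'$ of weight $e-\sum_{i\in J}\lambda_i$ for $J\subseteq I$. For $e=b+\lambda_+$ exactly one of these quotients is not exact, and the same holds for $e=a+\lambda_-$. Both values of $e$ are therefore weights of generators of $Q'$. Now \eqref{eq-window} gives $b<0\le a$, a contradiction.
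\end{proof}

\begin{theorem}\label{thm-2}
The following are equivalent.
\begin{enumerate}
\item $Y$ has rational singularities.
\item $H^q(\Yt,\cO_\Yt)_\theta=0$ for all $q>0$ and all $\theta\in\Theta$.
\item $A$ has a $\Theta$-resolution of length $c$, and $Y$ has rational singularities over $U_{\rm fin}$.
\item $A$ has a $\Theta$-resolution, and $Y$ has rational singularities over $U_{\rm fin}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm-1}(3), the top nonzero module $H^r(\Yt,\cO_\Yt)$ is generated in degrees from $\Theta$. Hence (1) and (2) are equivalent. The same theorem shows that (1) implies (3), and (3) clearly implies (4).

Assume (4) and let $Q$ be a $\Theta$-resolution of $A$. Since $H_0(F)=A$ and $H_p(F)=0$ for $p>0$, there is a graded chain map $Q\to F$ that is an isomorphism on $H_0$. Its cone is a $\Theta$-complex with homology modules $H^q(\Yt,\cO_\Yt)$, $q>0$. These vanish on $U_{\rm fin}$, so they vanish by Lemma \ref{lem-detect}.
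\end{proof}

These conditions depend on $\psi$ as well as on $Z$. The toric case is the only one in which a $\Theta$-resolution exists for every $\psi$.

\begin{proposition}\label{prop-coset}
Fix $Z\subset\TT$. The ring $A$ has a $\Theta$-resolution for every $\psi$ with target $\Lambda$ if and only if $Z$ is a translate of a subtorus.
\end{proposition}

\begin{proof}
If $Z$ is such a translate, the components of $Y$ are toric and Theorem \ref{thm-1} applies. For the converse we may assume $d=\dim Z>0$. Choose coordinates $t_1,\dots,t_k$ on $\TT$ such that $t_1,\dots,t_d$ are algebraically independent on $Z$. For $N\geq1$ take the map $\psi$ with $n=2k$ for which $t_i=(x_i/x_{k+i})^N$. Then $A$ defines on $(\PP^1)^k$ the structure sheaf of the normalization $Z_N$ of the closure of $[N]^{-1}(Z)$, where $[N]$ is the $N$-th power map. By assumption, $\cO_{Z_N}$ has a resolution by sums of bundles $\cO(-a)$ with $a\in\{0,1\}^k$.

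Fix $j\le d$ and project to the factors with indices $i\le d$, $i\ne j$. The bundles $\cO(-a)$ have no higher direct images, so neither does $\cO_{Z_N}$. The general fiber of $Z_N$ is therefore a disjoint union of smooth rational curves. It follows that if $\Gamma$ is a component of a very general fiber of $Z$, then all components of $[N]^{-1}(\Gamma)$ are rational, for all $N$.

Let the normalization of $\Gamma$ have genus $g_\Gamma$ and $e$ punctures. At each puncture some $t_i$ has nonzero order. So for a large prime $N$, the cover induced by $[N]$ has ramification index $N$ over every puncture. The Riemann-Hurwitz formula gives $2g_\Gamma-2+e(1-1/N)<0$. Since $\Gamma$ has nonconstant units, its normalization must be $\C^*$. Hence $\Gamma$ is a translate of a one-dimensional subtorus.

There are countably many subtori, and the points whose orbit under a given one lies in $Z$ form a closed set. Thus one of the subtori just found, say $\TT_j$, preserves $Z$. The characters $t_i$ with $i\le d$, $i\neq j$, are trivial on $\TT_j$. The character $t_j$ is not, because $(t_1,\dots,t_d)$ is generically finite on $Z$. So $\TT_1,\dots,\TT_d$ generate a $d$-dimensional subtorus that preserves $Z$, and $Z$ is one of its orbits.
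\end{proof}

\subsection{Examples}

\begin{example}[Fermat cones]
Let $e_1,e_2,e_3$ be the ray generators of $\PP^2$ and let $\psi(v_i)=Ne_i$. Let $\Zb\subset\PP^2$ be the line on which the coordinates sum to zero, and let $E$ consist of its three points outside $\TT$. Then $A=R/(x_1^N+x_2^N+x_3^N)$, and $\Theta$ is the set of classes of total degree $0$, $1$ or $2$. The degree of the relation lies in $\Theta$ exactly when $N\le2$, which is when $Y$ has rational singularities.

For $N=1$ the torus $T$ has one vertex, three edges and two triangles. The bundle $\cL_\sigma$ is $\cO_{\PP^1}$ at the vertex and $\cO_{\PP^1}(-2)$ on the triangle with $\theta_\sigma=1$. On the other four cells it is $\cO_{\PP^1}(-1)$. So $F$ is the complex $R(-1)\to R$. Its differential comes from the term $j=1$ in \eqref{eq-F}, and goes from a triangle directly to the vertex.
\end{example}

\begin{example}[Cox rings]
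Every grading of $R$ by a group generated by the $\deg x_i$ comes from some $\psi$, and every nonzero homogeneous prime ideal that contains no variable comes from some $Z$. Consider the Cox ring of a smooth Fano variety, generated by nonzero sections of divisors $D_1,\dots,D_n$. It has log terminal, hence rational, singularities \cite{GOST}. By Theorem \ref{thm-1}, every minimal syzygy of every order has degree $\sum a_i[D_i]$ with $0\le a_i<1$.
\end{example}

\section{HHL complexes of subvarieties of smooth toric stacks}\label{sec-stacks}

Let $\Sigma$ be a subfan of the nonnegative orthant fan of $L_\R$, let $U_\Sigma\subseteq\C^n$ be the corresponding open set, and let $\mathcal X=[U_\Sigma/G]$. The module $R(l)$ defines a line bundle $\cO(l)$ on $\mathcal X$. A \emph{Thomsen-Bondal resolution} is a finite resolution by finite sums of the bundles $\cO(-\theta)$, $\theta\in\Theta$. Let $i:\mathcal Y\to\mathcal X$ be the normalization of the closure of $Z$, that is, the quotient by $G$ of the part of $Y$ over $U_\Sigma$.

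\begin{theorem}\label{thm-3}
If $Y$ has rational singularities, then $i_*\cO_{\mathcal Y}$ has a Thomsen-Bondal resolution of length $c$. If only $\mathcal Y$ is assumed to have rational singularities, then $i_*\omega_{\mathcal Y}$ has a resolution of length at most $k$ by sums of the bundles $\omega_{\mathcal X}(\theta)$, $\theta\in\Theta$.
\end{theorem}

\begin{proof}
Restrict the complex of Theorem \ref{thm-1}(3) and its dual to $U_\Sigma$, and descend them to $\mathcal X$. The dual has length $c+r\le k$ and resolves $H^0(\Yt,\omega_\Yt)$. This module agrees with $\omega_Y$ wherever $Y$ has rational singularities.
\end{proof}

By flat pullback, the same resolutions exist on $[U_\Sigma/G']$ for every algebraic group $G'$ mapping to $G$, which is the generality of \cite{BH}.

\smallskip

From now on $\mathcal X=X$ is a smooth projective toric variety of dimension $k$, with ray generators $\psi(v_i)$. A normal projective variety $V$ is \emph{of Fano type} if there is a $\Q$-divisor $\Delta\geq0$ such that $(V,\Delta)$ is klt and $-K_V-\Delta$ is ample. For such $V$ one may take $D=0$, or any nef $D$, in the next theorem.

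\begin{theorem}\label{thm-adjoint}
Let $(V,\Delta)$ be a projective klt pair with $\Delta\geq0$, and let $f:V\to X$ be a morphism whose image meets $\TT$. Let $D$ be a Cartier divisor such that $D-K_V-\Delta$ is nef and big. Then, for suitable $(\Zb,E,g,B)$, the sheaves
\[
\bigoplus_{\sigma\in S_p}H^0(\Zb,\cL_\sigma)\otimes_\C\cO_X(-\theta_\sigma),\qquad 0\le p\le k,
\]
with the cellular differential $\partial$ form a resolution of $f_*\cO_V(D)$.
\end{theorem}

\begin{proof}
By Kodaira's lemma (see \cite[Proposition 2.61]{KM}), there are a log resolution $\mu:\Zb\to V$ and an effective divisor $P$ such that $\mu^*(D-K_V-\Delta)-\varepsilon P$ is ample for all small $\varepsilon>0$. We can arrange that one simple normal crossing divisor $E$ contains the support of $P$, the exceptional locus, and the preimages of $X\setminus\TT$ and of the supports of $D$ and $\Delta$. Let $g$ be the restriction of $f\mu$.

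Write $K_\Zb+\Delta'=\mu^*(K_V+\Delta)$, and for rational $0<\varepsilon'\ll\varepsilon\ll1$ put
\[
B=\mu^*D-\Delta'+(1-\varepsilon')E-\varepsilon P .
\]
Then $B-K_\Zb-E$ is ample and $\lfloor B\rfloor=\mu^*D+\lceil-\Delta'\rceil$. The divisor $\lceil-\Delta'\rceil$ is effective and exceptional, so $\mu_*\cO(\lfloor B\rfloor)=\cO_V(D)$.

Every cell contains a rational point $u$. For such a point,
\[
\lfloor B+\dv u\rfloor\equiv K_\Zb+(B-K_\Zb-E)+(E-\{B+\dv u\}).
\]
The last divisor has coefficients in $(0,1]$. After we move a small multiple of $E$ from it to the ample term, the Kawamata-Viehweg theorem gives $H^q(\Zb,\cL_\sigma)=0$ for $q>0$. So $F$ has the stated terms and $d_F=\partial$. By Proposition \ref{prop-sheaf}, it resolves $H^0(\Zb,\cA)$.

It remains to identify the sheaf of this module. Let $\gamma\subset\Lambda_\R$ be a cone of the fan of $X$, with affine chart $X_\gamma$, and let $\Zb_\gamma=(f\mu)^{-1}(X_\gamma)$. Sections over $X_\gamma$ are obtained by inverting the variables of the rays outside $\gamma$ and taking degree zero. By \eqref{eq-A}, they are the global sections of
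\[
\mathcal N=\sum_{u\in-\gamma^\vee}\cO_\Zb(\lfloor B+\dv u\rfloor).
\]
We claim that $\mathcal N$ is the pushforward of $\cO(\lfloor B\rfloor)|_{\Zb_\gamma}$ to $\Zb$. Characters in $\gamma^\vee$ are regular on $\Zb_\gamma$, so $\dv u\le0$ there for all $u\in-\gamma^\vee$. This gives one inclusion. For the other, let $\gamma'$ be any cone of the fan. By \cite[Lemma 1.2.13]{CLS} there is a lattice point $m\in(\gamma')^\vee\cap(-\gamma^\vee)$ such that $X_\gamma\cap X_{\gamma'}$ is the locus $t^m\neq0$ in $X_{\gamma'}$. On $\Zb_{\gamma'}$ the pushforward is therefore the union of the sheaves
\[
t^{-am}\cO(\lfloor B\rfloor)=\cO(\lfloor B+\dv(am)\rfloor),\qquad a\in\Z_{\geq0},
\]
and these lie in $\mathcal N$. This proves the claim.

The sections over $X_\gamma$ are thus $H^0(\Zb_\gamma,\cO(\lfloor B\rfloor))$. These identifications take place inside the function field of $\Zb$, so they glue. The sheaf is $(f\mu)_*\cO(\lfloor B\rfloor)=f_*\cO_V(D)$.
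\end{proof}

The bound $k$ is sharp. For a linear subspace $V\subseteq\PP^k$, a shorter resolution of $\cO_V(1)$ by $\cO,\dots,\cO(-k)$ would give $H^0(\cO_V)=0$. For structure sheaves one can do better on some $X$, including all products of projective spaces.

\begin{corollary}\label{cor-tilting}
Suppose that $H^q(X,\cO(\theta-\theta'))=0$ for all $q>0$ and $\theta,\theta'\in\Theta$. Let $i:V\to X$ be the normalization of the closure of $Z$, and assume that $V$ has rational singularities. The following are equivalent, and they hold if $V$ is of Fano type.
\begin{enumerate}
\item $i_*\cO_V$ has a Thomsen-Bondal resolution of length $c$.
\item $i_*\cO_V$ has a Thomsen-Bondal resolution.
\item $H^q(V,i^*\cO(\theta))=0$ for all $q>0$ and $\theta\in\Theta$.
\item $Y$ has rational singularities.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by the assumption on $X$. Over $U_\Sigma$ the cone $Y$ is a $G$-torsor over $V$, so the complex of sheaves defined by an affine HHL complex $F$ of $Z$ is quasi-isomorphic to $i_*\cO_V$. By the assumption on $X$, the hypercohomology of its twist by $\cO(\theta)$ is computed by the degree $\theta$ part of $F$. Hence
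\[
H^q(V,i^*\cO(\theta))\cong H^q(\Yt,\cO_\Yt)_\theta ,
\]
and (3) implies (4) by Theorem \ref{thm-2}. Theorem \ref{thm-3} shows that (4) implies (1). If $V$ is of Fano type, Theorem \ref{thm-adjoint} gives (2).
\end{proof}

It is natural to expect that a subvariety of Fano type meeting the torus has a Thomsen-Bondal resolution of length $c$ on every $X$. This is false. Let $e_1,e_2,e_3$ be the ray generators of $\PP^2$, with indices modulo $3$. Let $X\to\PP^2$ be the smooth toric blowup whose ray generators are
\[
e_i\quad\text{and}\quad ae_i+e_j\qquad(i\neq j,\ 1\le a\le50).
\]
We index the variables $x_v$ by these generators. The $i$-th coordinate of $\PP^2$ pulls back to the monomial $\mathbf m_i$ in which the exponent of $x_v$ is the coefficient of $e_i$ in the above expression for $v$. The curve
\[
V=\{\mathbf m_1+\mathbf m_2+\mathbf m_3=0\}
\]
is the preimage of a line that avoids the three fixed points, so $V\cong\PP^1$.

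\begin{theorem}\label{thm-line}
The shortest Thomsen-Bondal resolution of $\cO_V$ has length $2$.
\end{theorem}

The proof uses alternating cycles of perfect matchings, in the manner of zigzag paths in dimer models \cite{GK}. The number $50$ is not optimized.

\begin{proof}
Length $2$ is possible by Theorem \ref{thm-adjoint}. A resolution of length $1$ would be a square matrix whose rows and columns carry degrees in $\Theta$, and whose determinant is a nonzero scalar multiple of $\mathbf m_1+\mathbf m_2+\mathbf m_3$. Suppose that such a matrix exists.

Expand the determinant into products of monomials, and for each $i$ choose one product equal to $\mathbf m_i$. This gives three perfect matchings between columns and rows, which we color $1,2,3$. Together they form a bipartite graph, possibly with multiple edges. Each edge carries a monomial $x^\alpha$ whose degree is the degree of its column minus the degree of its row. The monomials of color $i$ multiply to $\mathbf m_i$.

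\smallskip\noindent
\emph{Step 1: three distinguished cycles.}
Let $\{i,j,h\}=\{1,2,3\}$. The edges of colors $i$ and $j$ form disjoint cycles. On such a cycle, the sum of the exponents $\alpha$ of color $i$ minus the sum of those of color $j$ has degree zero, so it equals $H(m)$ for some $m\in\Lambda^*$. The variable $x_{e_h}$ divides neither $\mathbf m_i$ nor $\mathbf m_j$, so $m(e_h)=0$. The variable $x_{e_i}$ occurs once in $\mathbf m_i$ and not in $\mathbf m_j$. Hence $m(e_i)=1$ on exactly one cycle, and $m=0$ on all the others. Call this cycle $\Gamma_h$. We conclude:
\begin{itemize}
\item[$(*)$] An edge of color $i$ whose monomial contains a variable not dividing $\mathbf m_j$ lies on $\Gamma_h$.
\end{itemize}

\smallskip\noindent
\emph{Step 2: three functions on the vertices.}
Consider the linear forms
\[
r_i(\alpha)=\alpha_{50e_i+e_{i+1}}-\alpha_{e_{i+1}},\qquad r=r_1+r_2+r_3 .
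\]
We have $r_i(H(u))=50\,u(e_i)$ and $r(H(u))=0$. So $r_i$ induces a map $M\to\Z/50$ and $r$ induces a map $M\to\Z$. We evaluate these at a vertex through its degree. Since $|r_i(\lceil H(u)\rceil-H(u))|<1$, we have $|r|\le2$ at every vertex.

The two variables involved in $r_i$ do not divide $\mathbf m_{i+2}$, and each occurs once in $\mathbf m_{i+1}$. Thus $r_i(\alpha)=0$ on edges of color $i+2$. On edges of color $i+1$ we have $|r_i(\alpha)|\le1$, and $r_i(\alpha)\neq0$ for at most two of them. As $\Gamma_i$ uses only these two colors, the values of $r_i$ at its vertices lie in a set $\{\kappa_i,\kappa_i+1\}\subset\Z/50$.

\smallskip\noindent
\emph{Step 3: the values of $r_1$ along $\Gamma_3$.}
On an edge of color $2$ we have $|r_1(\alpha)|\le1$. On an edge of color $1$ we have $r_2(\alpha)=0$, $|r_3(\alpha)|\le1$ and $|r(\alpha)|\le4$, so $|r_1(\alpha)|\le5$.

Consider an edge of $\Gamma_3$ with $r_1(\alpha)\ne0$. Its monomial contains a variable not dividing $\mathbf m_3$. If it has color $2$, it lies on $\Gamma_1$ by $(*)$, so $r_1\in\{\kappa_1,\kappa_1+1\}$ at its ends. If it has color $1$, it lies on $\Gamma_2$, so at its ends
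\[
r_1=r-r_2-r_3\in-\kappa_2-\kappa_3+\{-4,\dots,2\}.
\]
Hence $r_1$ takes at most nine values in $\Z/50$ at the ends of such edges.

On the other hand, walk once around $\Gamma_3$ and lift $r_1$ to $\Z$ by adding $\pm r_1(\alpha)$ at each edge. By Step 1, in one of the two directions the lift goes from some integer $b$ to $b+50$. Its steps have size at most $5$, so it visits each of the ten blocks $\{b+5a+1,\dots,b+5a+5\}$, $0\le a\le9$. It first enters each block along an edge with $r_1(\alpha)\neq0$. This gives ten distinct values in $\Z/50$, a contradiction.
\end{proof}

\begin{remark}
Theorem \ref{thm-line} shows that the condition on the cone in Theorem \ref{thm-3} cannot be replaced by a condition on the abstract variety $V$ that holds for $\PP^1$. Outside the range of Corollary \ref{cor-tilting}, we have proved only that the condition on the cone is sufficient for a resolution of the sheaf $\cO_V$ of length $c$. We do not have a necessary and sufficient condition there, since such a resolution need not come from a resolution of $A$.
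\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} K. Altmann, J. Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. 334 (2006).

\bibitem{BBB} M. Ballard, C. Berkesch, M. Brown, L. Cranton Heller, D. Erman, D. Favero, S. Ganatra, A. Hanlon, J. Huang, \emph{King's conjecture and the Cox category}, arXiv:2501.00130.

\bibitem{BS} D. Bayer, B. Sturmfels, \emph{Cellular resolutions of monomial modules}, J. Reine Angew. Math. 502 (1998).

\bibitem{BCHSY} C. Berkesch, L. Cranton Heller, G. G. Smith, J. Yang, \emph{Cellular free resolutions for normalizations of toric ideals}, arXiv:2512.17871.

\bibitem{Bhatt} B. Bhatt, \emph{Derived splinters in positive characteristic}, Compos. Math. 148 (2012).

\bibitem{Bondal} A. Bondal, \emph{Derived categories of toric varieties}, Oberwolfach Rep. 3 (2006).

\bibitem{BH} L. Borisov, Z. Han, \emph{Hanlon-Hicks-Lazarev resolution revisited}, arXiv preprint, September 2025.

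\bibitem{BE} M. Brown, D. Erman, \emph{A short proof of the Hanlon-Hicks-Lazarev theorem}, Forum Math. Sigma 12 (2024).

\bibitem{CLS} D. Cox, J. Little, H. Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem{EFS} D. Eisenbud, G. Fl\o ystad, F.-O. Schreyer, \emph{Sheaf cohomology and free resolutions over exterior algebras}, Trans. Amer. Math. Soc. 355 (2003).

\bibitem{FS} D. Favero, M. Sapronov, \emph{Line bundle resolutions via the coherent-constructible correspondence}, arXiv:2411.17873.

\bibitem{Flenner} H. Flenner, \emph{Rationale quasihomogene Singularit\"aten}, Arch. Math. 36 (1981).

\bibitem{GK} A. Goncharov, R. Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem{GOST} Y. Gongyo, S. Okawa, A. Sannai, S. Takagi, \emph{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. 24 (2015).

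\bibitem{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).

\bibitem{Han} Z. Han, \emph{Minimal resolutions of toric substacks by line bundles}, arXiv:2604.14384.

\bibitem{HHL} A. Hanlon, J. Hicks, O. Lazarev, \emph{Resolutions of toric subvarieties by line bundles and applications}, Forum Math. Pi 12 (2024).

\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{LS} A. Liendo, H. S\"u\ss, \emph{Normal singularities with torus actions}, Tohoku Math. J. 65 (2013).

\bibitem{Teleman} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).

\bibitem{Watanabe} K. Watanabe, \emph{Rational singularities with $k^*$-action}, in: Commutative algebra (Trento, 1981), Dekker, 1983.

\bibitem{Weyman} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Univ. Press, 2003.

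\bibitem{Yang} J. Yang, \emph{Constructing toric diagonal modules with short linear resolutions}, arXiv:2611.27025.

\end{thebibliography}

\end{document}
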